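\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{{\rm E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{An Elementary Proof of the Asymptotics for the Almost Sure
Lyapunov Exponent in the Parabolic Anderson Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma(\kappa)$ be the almost sure Lyapunov exponent of the equation
\[
u_t=\kappa\Delta u+\xi(t,x)u,\qquad t\ge0,\quad x\in\Z^d,
\]
where $\xi$ is a Gaussian field, white in time and stationary in space.
Carmona, Koralov and Molchanov proved that
$\gamma(\kappa)\sim c_0/\ln(1/\kappa)$ as $\kappa\to0$. We give a short
proof of their theorem which uses neither metric entropy nor Gaussian
concentration. The asymptotics follows from one change of the time scale and
Fatou's lemma, and the finiteness of $c_0$ from the strong Markov property
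and a geometric series.
\end{abstract}

\section{Introduction}
\label{se1}

This note concerns the rate of growth of the solution of the Stratonovich
equation
\begin{equation}
du(t,x)=\kappa\Delta u(t,x)\,dt+u(t,x)\circ dW(t,x),\qquad
t\ge0,\quad x\in\Z^d, \label{pam}
\end{equation}
with $u(0,x)=\delta(x)$. Here $\kappa>0$,
$\Delta f(x)=\sum_{|y-x|=1}(f(y)-f(x))$, and $W$ is a centered Gaussian field
with
\begin{equation}
\E\,W(t,x)W(s,y)=\min(s,t)\,Q(x-y). \label{cov}
\end{equation}
The rate is measured by the almost sure Lyapunov exponent
\begin{equation}
\gamma(\kappa)=\lim_{t\to\infty}\frac{\ln u(t,0)}{t}. \label{lyap}
\end{equation}

Carmona and Molchanov \cite{CM} determined the order of $\gamma(\kappa)$ for
small $\kappa$ up to a factor $\ln\ln(1/\kappa)$, and this factor was removed
in \cite{CVM}. The exact asymptotics is due to Carmona, Koralov and Molchanov
\cite{CKM}. Their proof sorts the paths in the Feynman--Kac formula by the
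number of jumps, and applies Dudley's entropy bound and Borell's inequality
both to the energy of the paths and to its fluctuations in the jump times.
For independent Brownian motions $W(\cdot,x)$, the result was also obtained
by Cranston, Mountford and Shiga \cite{CMS}, and the argument of \cite{CKM}
was reworked in \cite{MRT}. The approach closest to ours is that of Comets
and Cranston \cite[Section 2.4]{CC}, again in the independent case. They
condition on the number of jumps, pass to zero temperature using the
convergence of $L^p$ norms to the $L^\infty$ norm, and then optimize over the
density of jumps. They take the finiteness of the limiting constant from the
entropy estimates of \cite{CKM,CMS}.

We give a new proof of the theorem of \cite{CKM} in its full generality.

\begin{theorem}
\label{main}
Suppose that the function $Q$ in (\ref{cov}) is not constant. For every
$\kappa>0$ the limit (\ref{lyap}) exists almost surely and is nonrandom.
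There is a constant $c_0\in(0,\infty)$, determined by $Q$, such that
\[
\gamma(\kappa)\sim\frac{c_0}{\ln(1/\kappa)}\qquad\text{as }\kappa\to0 .
\]
\end{theorem}

The proof has two ideas. A path with energy $X$ and $m$ jumps has weight
$\kappa^me^X$ in the Feynman--Kac formula. If $\kappa=\beta^{-2}e^{-\beta}$
and time is measured in units of $\beta^2$, this weight becomes exactly
$e^{\beta(X-m)}$. So we deal with the $L^\beta$ norm of a single function
$e^{X-m}$, which does not depend on $\kappa$, and the paths never have to be
sorted by the number of jumps. The second idea serves to bound the supremum
of $X-m$. We record each path as a word in a finite alphabet, and sum over
all words.

Superadditivity and Brownian scaling are used as in \cite{CKM}, and the
passage from $L^p$ to $L^\infty$ is borrowed from \cite{CC}. The sum over
words is a first moment argument of the Peierls type, built on the classical
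approximation of Brownian motion by its successive exit times. What is new is
the absorption of the cost of the jumps into the exponent, and the encoding
which replaces the estimates for Gaussian suprema. Apart from basic
properties of Brownian motion, we quote only the Feynman--Kac formula and
Kingman's theorem.

Section \ref{se2} establishes the existence of $\gamma(\kappa)$ and carries
out the change of scale. The lower bound is proved in Section \ref{se3}, and
the upper bound in Section \ref{se4}.

\section{Notation and Preliminary Considerations}
\label{se2}

We take $W$ to be continuous in $t$. Each $W(\cdot,x)$ is a Brownian motion
with variance $Q(0)t$, and $Q(0)>0$ because $Q$ is not constant.

A \emph{loop} $\omega$ of duration $t$ consists of a number of jumps $m\ge0$,
a nearest neighbor path $(x_0,\dots,x_m)$ with $x_0=x_m=0$, and times
\[
0=t_0\le t_1\le\dots\le t_m\le t_{m+1}=t .
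\]
Its energy is
\[
X(\omega)=\sum_{i=0}^m\bigl(W(t_{i+1},x_i)-W(t_i,x_i)\bigr).
\]
For a fixed loop this is a centered Gaussian variable with variance $Q(0)t$.
The set $\Omega_t$ of loops of duration $t$ is a disjoint union of closed
simplices, one for each $(x_0,\dots,x_m)$, and $X$ is continuous on each of
them. Let $\mu_t$ be the measure on $\Omega_t$ which equals $dt_1\cdots dt_m$
on each simplex. The \emph{trivial loop}, with $m=0$, has mass one and energy
$W(t,0)$. Since there are at most $(2d)^m$ paths with $m$ jumps,
\begin{equation}
\int_{\Omega_t}a^m\,d\mu_t\le\sum_{m=0}^\infty\frac{(2dat)^m}{m!}=e^{2dat},
\qquad a>0. \label{mass}
\end{equation}
The Feynman--Kac formula \cite{CM} for the solution of (\ref{pam}) states
that
\[
u(t,0)=e^{-2d\kappa t}Z(t),\qquad\text{where}\quad
Z(t)=\int_{\Omega_t}\kappa^me^{X}\,d\mu_t .
\]

We use Kingman's theorem \cite{K} in the following form.

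\begin{theorem}
\label{king}
Let $\theta$ be an ergodic measure preserving transformation of a probability
space. Let $Y_1,Y_2,\dots$ be integrable random variables such that
$Y_{n+k}\ge Y_n+Y_k\circ\theta^n$ for all $n,k\ge1$, and
$L=\sup_n\E Y_n/n<\infty$. Then $Y_n/n\to L$ almost surely.
\end{theorem}

\begin{lemma}
\label{exist}
The limit (\ref{lyap}) exists almost surely, and for every $h>0$
\begin{equation}
\gamma(\kappa)+2d\kappa=\sup_{n\ge1}\frac{\E\ln Z(nh)}{nh}. \label{sup}
\end{equation}
\end{lemma}

\begin{proof}
The trivial loop gives $\ln Z(t)\ge W(t,0)$, and (\ref{mass}) gives
$\E Z(t)\le e^{(Q(0)/2+2d\kappa)t}$. Hence $\ln Z(t)$ is integrable, and
$\E\ln Z(t)/t$ is bounded above by Jensen's inequality.

Let $(\theta_sW)(r,x)=W(s+r,x)-W(s,x)$. The shift $\theta_h$ is ergodic,
since the increments of $W$ over consecutive intervals of length $h$ are
independent and identically distributed. Keeping only the loops which are at
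the origin at time $s$, we get
\[
Z(s+t)\ge Z(s)\cdot\bigl(Z(t)\circ\theta_s\bigr).
\]
By Theorem \ref{king}, $\ln Z(nh)/(nh)$ converges almost surely to the right
side of (\ref{sup}).

Prolonging each loop by a rest at the origin shows that $\ln Z(t)-W(t,0)$ is
nondecreasing in $t$. Since $W(t,0)/t\to0$ almost surely, the convergence
along the times $nh$ extends to all $t\to\infty$.
\end{proof}

Given $\kappa$, let $\beta>0$ be the unique solution of
\begin{equation}
\kappa\beta^2=e^{-\beta},\qquad\text{that is,}\qquad
\beta+2\ln\beta=\ln(1/\kappa). \label{beta}
\end{equation}
Put
\[
G_t(\beta)=\frac1\beta\ln\int_{\Omega_t}e^{\beta(X-m)}\,d\mu_t,\qquad
G_t=\sup_{\Omega_t}\,(X-m),\qquad
c_0=\sup_{n\ge1}\frac{\E G_n}{n}.
\]
By continuity, the supremum defining $G_t$ may be taken over a countable
dense set of loops, so $G_t$ is measurable. The trivial loop shows that
$G_t(\beta)$ and $G_t$ are at least $W(t,0)$, so their expectations are well
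defined. For the moment we allow $c_0=\infty$.

The field $\beta^{-1}W(\beta^2s,x)$ has the same law as $W(s,x)$. Dividing
the $m$ jump times by $\beta^2$ produces the Jacobian $\beta^{2m}$. Therefore
$Z(\beta^2n)$ has the same law as
\[
\int_{\Omega_n}(\kappa\beta^2)^me^{\beta X}\,d\mu_n=e^{\beta G_n(\beta)} .
\]
Taking $h=\beta^2$ in (\ref{sup}), we arrive at the identity on which the
proof rests:
\begin{equation}
\Phi(\beta):=\beta\bigl(\gamma(\kappa)+2d\kappa\bigr)
=\sup_{n\ge1}\frac{\E G_n(\beta)}{n}. \label{key}
\end{equation}
As $\kappa\to0$, it follows from (\ref{beta}) that $\beta\sim\ln(1/\kappa)$
and $\beta\kappa\to0$. Thus Theorem \ref{main} will be proved once we show
that
\begin{equation}
\liminf_{\beta\to\infty}\Phi(\beta)\ge c_0>0 \label{low}
\end{equation}
and
\begin{equation}
\limsup_{\beta\to\infty}\Phi(\beta)\le c_0<\infty. \label{up}
\end{equation}

\section{Proof of the Lower Bound}
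\label{se3}

Fix $n$ and a realization of $W$, and let $a<G_n$. By continuity, the set of
loops with $X-m>a$ has $\mu_n$-measure $p>0$, and so
$G_n(\beta)\ge a+\beta^{-1}\ln p$. Hence
$\liminf_{\beta\to\infty}G_n(\beta)\ge G_n$. Since $G_n(\beta)\ge W(n,0)$, we
may apply Fatou's lemma, and (\ref{key}) gives
\[
\liminf_{\beta\to\infty}\Phi(\beta)\ge
\liminf_{\beta\to\infty}\frac{\E G_n(\beta)}{n}\ge\frac{\E G_n}{n}.
\]
The supremum over $n$ yields the first inequality in (\ref{low}).

Next, the Gaussian variable $W(1,e)-W(1,0)$ is nondegenerate for some unit
vector $e\in\Z^d$. Otherwise, by stationarity, $W(1,\cdot)$ would be almost
surely constant on $\Z^d$, and $Q$ would be constant. Compare the trivial
loop with the loop which jumps to $e$ at time $0$ and returns at time $1$.
This gives $G_1\ge\max\{W(1,0),\,W(1,e)-2\}$, and therefore
\[
c_0\ge\E G_1\ge\E\bigl(W(1,e)-W(1,0)-2\bigr)^+>0 .
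\]
This proves (\ref{low}).

\section{Proof of the Upper Bound}
\label{se4}

By (\ref{mass}) with $a=1$ we have $G_n(\beta)\le G_n+2dn/\beta$, so
(\ref{key}) gives
\[
\Phi(\beta)\le c_0+\frac{2d}{\beta}.
\]
It remains to see that $c_0<\infty$, which follows from the next lemma.

\begin{lemma}
\label{finite}
There is a constant $C$ such that $\E G_t\le C(1+t)$ for all $t>0$.
\end{lemma}

\begin{proof}
Let
\[
\sigma(s,x)=\inf\{r\ge s:\ |W(r,x)-W(s,x)|=1/4\},\qquad
\varphi(\lambda)=\E e^{-\lambda\sigma(0,0)} .
\]
Since $\sigma(0,0)>0$, we have $\varphi(\lambda)\to0$ as $\lambda\to\infty$.

Consider finite words $w$ in the alphabet consisting of the $2d$ unit vectors
and one more letter $*$. As a word is read from left to right, it moves a
point $(s,x)$ which starts at $(0,0)$. A unit vector $e$ replaces $x$ by
$x+e$, and a star replaces $s$ by $\sigma(s,x)$. Let $\tau(w)$ be the final
value of $s$. Let $k(w)$ be the number of stars in $w$, and $l(w)$ the number
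of unit vectors.

For a fixed word the successive values of $x$ are nonrandom, and the
successive values of $s$ are stopping times for the filtration generated by
the whole field $W$. By (\ref{cov}), each $W(\cdot,x)$ is a Brownian motion
with respect to this filtration, whatever the spatial correlations are. The
strong Markov property thus shows that $\tau(w)$ is a sum of $k(w)$
independent copies of $\sigma(0,0)$, and
\begin{equation}
\E e^{-\lambda\tau(w)}=\varphi(\lambda)^{k(w)}. \label{lap}
\end{equation}

We claim that for every loop in $\Omega_t$ there is a word $w$, depending on
the loop and on $W$, such that
\begin{equation}
\tau(w)\le t,\qquad 2(X-m)\le k(w)-l(w)+1. \label{code}
\end{equation}
We write $w$ in stages $i=0,\dots,m$. Stage $i$ begins at a point $(s_i,x_i)$
with $s_i\le t_i$, where $s_0=0$. Write as many stars as possible without
taking the time beyond $t_{i+1}$. Their number $k_i\ge0$ is finite, because
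$W(\cdot,x_i)$ is uniformly continuous on $[0,t]$. The time reached is
$s_{i+1}\le t_{i+1}$. If $i<m$, end the stage with the letter $x_{i+1}-x_i$.
The resulting word has $l(w)=m$ and $\tau(w)=s_{m+1}\le t$.

One more star at stage $i$ would have taken the time beyond $t_{i+1}$. So
$[s_i,t_{i+1}]$ is covered by $k_i+1$ consecutive intervals of the form
$[s,\sigma(s,x_i)]$, on each of which $W(\cdot,x_i)$ has oscillation at most
$1/2$. Since $s_i\le t_i$, it follows that
\[
W(t_{i+1},x_i)-W(t_i,x_i)\le\frac{k_i+1}{2}.
\]
Summing over $i$ gives $2X\le k(w)+m+1$, which proves (\ref{code}).

Now put $b=8d$, and choose $\lambda>0$ so that $b\varphi(\lambda)\le1/4$. By
(\ref{code}),
\[
b^{2G_t}\le\sum_w b^{k(w)-l(w)+1}e^{\lambda(t-\tau(w))},
\]
where the sum runs over all words. Take expectations and use (\ref{lap}).
Each star contributes a factor $b\varphi(\lambda)$, and each of the $2d$ unit
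vectors a factor $1/b$. Grouping the words by their length $j$, we obtain
\[
\E\,b^{2G_t}\le b\,e^{\lambda t}\sum_{j=0}^\infty
\Bigl(b\varphi(\lambda)+\frac{2d}{b}\Bigr)^j\le2b\,e^{\lambda t}.
\]
By Jensen's inequality, $\E G_t\le(\ln(2b)+\lambda t)/(2\ln b)$.
\end{proof}

Thus (\ref{up}) holds, and Theorem \ref{main} is proved.

\medskip
\noindent{\bf Remark.}
Although it is not needed for the theorem, one can check directly that $c_0$
is the constant $F(1)^2/4$ of \cite{CKM}. For $\alpha>0$ let
$f(\alpha,t)=\E\sup\{X(\omega):\omega\in\Omega_t,\ m\le\alpha t\}$. This
function is superadditive in $t$, and $0\le f(\alpha,t)\le\E G_t+\alpha t$.
Hence $F(\alpha)=\lim_{t\to\infty}f(\alpha,t)/t$ exists, and
$F(\alpha)-\alpha\le c_0$. By scaling $F(\alpha)=\sqrt\alpha\,F(1)$, so
\[
F(1)^2/4=\sup_{\alpha>0}\,(F(\alpha)-\alpha)\le c_0 .
\]
Conversely, let $\omega^*$ maximize $X-m$ over a finite nonempty set
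$A\subset\Omega_n$, with ties broken in a fixed order, and let
$\alpha>\E m(\omega^*)/n$. Make this choice on each of $N$ consecutive
intervals of length $n$ and concatenate the loops. If the result has more
than $\alpha nN$ jumps, use the trivial loop instead. This happens with
probability tending to zero as $N\to\infty$, so the law of large numbers in
$L^1$ gives $F(\alpha)\ge\E X(\omega^*)/n$. Letting $\alpha$ decrease to
$\E m(\omega^*)/n$, we get $\E\max_A(X-m)\le nF(1)^2/4$. As $A$ increases to
a dense set, this becomes $\E G_n\le nF(1)^2/4$. Hence $c_0\le F(1)^2/4$.

\end{document}
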